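\documentclass[reqno,fleqn,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}

\centerline{\large\bf SYMPLECTIC DUALITY OF SYMMETRIC SPACES}
\smallskip
\centerline{\large\bf BY REDUCTION TO THE DISC}

\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
{\small Let $(M,0)\subset\C^n$ be a Hermitian symmetric space of
noncompact type with Bergman operator $B$. Di Scala and Loi showed
that $\Psi_M(z)=B(z,z)^{-1/4}z$ is a diffeomorphism of $M$ onto
$\C^n$ which pulls the flat form back to the hyperbolic form and the
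Fubini--Study form back to the flat form. We give a short proof of
their theorem (Theorem \ref{main}) which treats classical,
exceptional and reducible spaces at once. The Peirce reflections force
an invariant one-form to vanish as soon as it vanishes on the maximal
polydiscs. Applied to primitives of the three symplectic forms, this
reduces the duality to a computation in the unit disc.

\vskip 0.3cm
\noindent{\it Subj.Class}: 53D05, 32M15, 17C50.}

\section{Introduction}

By a theorem of McDuff \cite{mc}, a complete simply connected K\"ahler
manifold of nonpositive curvature is symplectomorphic to $\C^n$.
Ciriza \cite{cr} showed that McDuff's map straightens the complete
complex totally geodesic submanifolds through the base point. For a
Hermitian symmetric space of noncompact type (HSSNT), Di Scala and Loi
\cite{dl} found an explicit map with both properties, and discovered
that it respects a second pair of symplectic forms as well.

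\vskip 0.3cm

\noindent To state their result, realize the HSSNT $(M,0)$ as a bounded
symmetric domain in its Hermitian positive Jordan triple system (HPJTS)
$\M$. Let $B$ be the Bergman operator, $\omega_B$ the hyperbolic form
of $M$, $\omega_0$ the flat form of $\M$, and $\omega_B^*$ the
Fubini--Study form of the compact dual $M^*$, restricted to
$\M\subset M^*$. The definitions are recalled in Section \ref{prelim}.

\begin{teor}[Di Scala--Loi {\cite[Theorem 1.1]{dl}}]\label{main}
For every HSSNT $(M,0)$, the map
\[
\Psi_M:M\to\M,\qquad \Psi_M(z)=B(z,z)^{-\frac14}z,
\]
satisfies the following.
\begin{itemize}
\item[(D)] It is a real analytic {\em diffeomorphism}, with inverse
$z\mapsto B(z,-z)^{-\frac14}z$.

\item[(H)] It is {\em hereditary}: if $(T,0)\hookrightarrow(M,0)$ is a
complete complex totally geodesic submanifold through the origin, with
HPJTS $\T$, then $\Psi_M|_T=\Psi_T$ and $\Psi_M(T)=\T\subset\M$.

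\item[(I)] It {\em intertwines} the action of the isotropy group
$K\subset\Iso(M)$ of the origin: $\Psi_M\circ\tau=\tau\circ\Psi_M$ for
all $\tau\in K$.

\item[(S)] It is a {\em symplectic duality}:
$\Psi_M^*(\omega_0)=\omega_B$ and $\Psi_M^*(\omega_B^*)=\omega_0$.
\end{itemize}
\end{teor}

\noindent The map was introduced independently by Roos \cite{roos}, who
proved the analogue of (S) for volume forms. The substance of the
theorem is (S), and we know of three complete proofs of it. The first,
due to Roos and included in \cite{dl}, extends a matrix computation of
Rawnsley. It differentiates the operator
$(\id-\frac12D(z,z))^{-1/2}$ and integrates the resulting error term by
means of two lemmas on Jordan triples. The second, by Di Scala, Loi and
Roos \cite{dlr}, is the simplest of the three. It determines the
tangent space of the manifold of frames, expands the three symplectic
forms in polar coordinates on the set of regular elements, and
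concludes by continuity. The third, by Hashinaga and Kajigaya
\cite{hk}, builds the map from a polydisc through the polar action of
$K$ and computes with the restricted root system.

\vskip 0.3cm

\noindent In each of these proofs one has to compute in the directions
transverse to a maximal polydisc. Our aim is to show that this is
unnecessary. Every point of $M$ lies on a maximal polydisc, and the
transverse directions are spanned by vectors which are reversed by an
automorphism fixing that polydisc. An invariant \emph{one}-form
therefore vanishes on them (Lemma \ref{key}). So we compare primitives
of the symplectic forms, and the only derivatives left to compute are
in one complex variable. The proof needs no polar coordinates, no
distinction between regular and singular points, no formula for the
metric or for $d\Psi_M$ off the polydisc, and no classification.

\vskip 0.3cm

\noindent Several ingredients have precedents. Rawnsley and Roos already
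compared primitives, up to an exact term. The first of our identities
(\ref{prim}) appears in Mossa and Zedda \cite{mz}, who obtain it from
Roos's formulas. The vanishing of $d^c$ of a $K$-invariant function in
the transverse root directions was computed by Geatti and Iannuzzi
\cite{gi}, and Bimmermann \cite{bi} uses moment maps to carry
symplectomorphisms of tangent bundles from rank one to higher rank.
Peirce reflections are classical \cite{loos}, and the sign argument is
the one behind Palais's principle of symmetric criticality \cite{pa}.
What we add is the observation that this argument makes (S) a
consequence of its one-dimensional case.

\vskip 0.3cm

\noindent Section \ref{prelim} lists the textbook facts that we use.
Section \ref{disc} treats the disc and the polydisc. Properties (D),
(H) and (I) are proved in Section \ref{dhi}. Section \ref{general}
contains the proof of (S) and, as a byproduct, a characterization of
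the hyperbolic form.

\section{Jordan triple systems and Hermitian symmetric spaces}
\label{prelim}

\subsection{Jordan triple systems}
Our references are \cite[\S\S3--5]{loos} and \cite{roos}. An HPJTS is a
finite-dimensional complex vector space $\M$ with a product
$\{u,v,w\}=D(u,v)w$ which is symmetric and complex bilinear in $(u,w)$,
antilinear in $v$, and satisfies
\begin{equation}\label{jordan}
\begin{split}
D(x,y)\{u,v,w\}={}&\{D(x,y)u,v,w\}-\{u,D(y,x)v,w\}\\
&+\{u,v,D(x,y)w\},
\end{split}
\end{equation}
and for which $\tr D(u,v)$ is a positive definite Hermitian form. We
write $\Aut(\M)$ for the group of complex linear bijections preserving
the product. Put
\[
Q(u)v=\tfrac12\{u,v,u\},\qquad B(u,v)=\id-D(u,v)+Q(u)Q(v).
\]
The operators $B(z,\pm z)$ are self-adjoint.

A \emph{tripotent} is a vector $c\neq0$ with $\{c,c,c\}=2c$. Two
tripotents $c,c'$ are \emph{orthogonal} if $\{c,c,c'\}=0$, or
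equivalently $D(c,c')=0$. An \emph{orthogonal system} is a family of
pairwise orthogonal tripotents. A tripotent is \emph{primitive} if it is
not a sum of two orthogonal ones, and a \emph{frame} is a maximal
orthogonal system of primitive tripotents. All frames have the same
length $r$, the rank.

\begin{itemize}
\item[(J1)] \emph{Spectral decomposition.} Every $z\in\M$ can be written
as $\sum_j\lambda_jc_j$ with $(c_1,\dots,c_r)$ a frame and
$\lambda_j\geq0$.

\item[(J2)] \emph{Peirce decomposition.} An orthogonal system
$(c_1,\dots,c_p)$ determines a splitting
$\M=\bigoplus_{0\leq k\leq l\leq p}\M_{kl}$ with $c_j\in\M_{jj}$. For
$z=\sum_jz_jc_j$, with $z_j\in\C$ and $z_0:=0$, one has on $\M_{kl}$
\[
D(c_j,c_j)=\delta_{jk}+\delta_{jl},\qquad
B(z,\pm z)=(1\mp|z_k|^2)(1\mp|z_l|^2).
\]
If the system is a frame, then $\M_{00}=0$ and $\M_{jj}=\C c_j$ for
$j\geq1$.
\end{itemize}
For the last assertion see \cite[Theorem VI.3.5]{roos}, applied to each
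simple summand of $\M$.

\subsection{The domain and the three forms}
The HSSNT $M$ associated to $\M$ is the component of $0$ in
$\{z: B(z,z)>0\}$. Let $m_1$ be the generic trace and $N$ the generic
norm of $\M$, and consider the real polynomials $\N(z)=N(z,z)$ and
$\N_*(z)=N(z,-z)$.

\begin{itemize}
\item[(J3)] For an orthogonal system $(c_j)$, the point
$z=\sum_jz_jc_j$ lies in $M$ if and only if $|z_j|<1$ for all $j$. If
the system is a frame, then
\[
m_1(z,z)=\sum_j|z_j|^2,\quad \N(z)=\prod_j(1-|z_j|^2),\quad
\N_*(z)=\prod_j(1+|z_j|^2).
\]
\end{itemize}

\noindent The flat, hyperbolic and Fubini--Study forms are
\[
\omega_0=\tfrac{i}{2\pi}\partial\bar\partial\, m_1(z,z),\quad
\omega_B=-\tfrac{i}{2\pi}\partial\bar\partial\log\N,\quad
\omega_B^*=\tfrac{i}{2\pi}\partial\bar\partial\log\N_*.
\]
Set $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that
$dd^c=\frac{i}{2\pi}\partial\bar\partial$. The three forms then have the
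primitives
\[
\theta_0=d^c\,m_1(z,z),\qquad \theta_B=-d^c\log\N,\qquad
\theta_*=d^c\log\N_*.
\]
Hence (S) follows by applying $d$ to the stronger identities
\begin{equation}\label{prim}
\Psi_M^*(\theta_0)=\theta_B,\qquad \Psi_M^*(\theta_*)=\theta_0,
\end{equation}
and these are what we shall prove.

\subsection{Geodesics, curvature and isometries}
The next two facts are needed only for (H) and (I). The metrics which
make the complex manifold $M$ a Hermitian symmetric space differ by
constant factors on its irreducible factors. They therefore share the
exponential map $\exp_0$ and the curvature tensor $R_0$ on $T_0M=\M$.
Let $J_0$ denote multiplication by $i$.

\begin{itemize}
\item[(G1)] For an orthogonal system $(c_j)$ and real $t_j$, one has
$\exp_0(\sum_jt_jc_j)=\sum_j\tanh(t_j)c_j$ (see \cite[\S4]{loos}).

\item[(G2)] $\{u,v,w\}=-\frac12\big(R_0(u,v)w+J_0R_0(u,J_0v)w\big)$
(see \cite{be,sa}). An isometry of $M$ permutes the irreducible factors
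and is holomorphic or antiholomorphic on each of them (see
\cite[Chapter VIII]{he}).
\end{itemize}

\section{The proof of (S) for the disc and the polydisc}\label{disc}

Let $\Delta\subset\C$ be the unit disc, with $\{u,v,w\}=2u\bar vw$. Its
duality map is
\[
\psi(\zeta)=\rho\,\zeta,\qquad \rho=(1-|\zeta|^2)^{-\frac12},
\]
and its three primitives are
\[
\theta_0=\frac1{2\pi}\operatorname{Im}(\bar\zeta\,d\zeta),\qquad
\theta_B=\frac{\theta_0}{1-|\zeta|^2},\qquad
\theta_*=\frac{\theta_0}{1+|\zeta|^2}.
\]
In $\bar\psi\,d\psi=\rho^2\bar\zeta\,d\zeta+|\zeta|^2\rho\,d\rho$ the
last term is real. Since also $1+|\psi|^2=\rho^2$, we get
\[
\psi^*(\theta_0)=\rho^2\theta_0=\theta_B,\qquad
\psi^*(\theta_*)=\rho^{-2}\,\psi^*(\theta_0)=\theta_0.
\]
For the polydisc $\Delta^r\subset\C^r$ the duality map is
$\psi\times\dots\times\psi$, and each primitive is the sum of those of
the factors. Thus (\ref{prim}) holds for $\Delta^r$.

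\section{Proof of (D), (H) and (I)}\label{dhi}

\subsection{Proof of (D)}
By (J1)--(J3), the operator $B(z,z)$ is positive definite for $z\in M$,
and $B(z,-z)$ is positive definite for all $z\in\M$. Both are polynomial
in $z,\bar z$, and $A\mapsto A^{-1/4}$ is real analytic on positive
definite operators. So $\Psi_M$ and $\Phi(z)=B(z,-z)^{-1/4}z$ are real
analytic. For any orthogonal system $(c_j)$ we have $c_j\in\M_{jj}$, and
(J2) gives
\begin{equation}\label{diag}
\Psi_M\Big(\sum_jz_jc_j\Big)=\sum_j\psi(z_j)c_j,\qquad
\Phi\Big(\sum_jz_jc_j\Big)=\sum_j\varphi(z_j)c_j,
\end{equation}
where $\varphi(\zeta)=\zeta(1+|\zeta|^2)^{-1/2}$ is the inverse of
$\psi:\Delta\to\C$. By (J1) and (J3), $\Phi$ maps $\M$ into $M$ and is
inverse to $\Psi_M$. \qed

\subsection{Proof of (H) and (I)}
Both properties are cases of one statement.

\begin{lemma}\label{natural}
Let $f:(T,0)\to(M,0)$ be a totally geodesic embedding of HSSNT whose
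real linear differential $h=df_0:\T\to\M$ preserves the triple product.
Then $f=h|_T$, and $\Psi_M\circ h=h\circ\Psi_T$ on $T$.
\end{lemma}

\begin{proof}
By (J1) and (J3), a point of $T$ has the form $z=\sum_j\tanh(t_j)c_j$,
with $(c_j)$ a frame of $\T$ and $t_j\in\R$. The vectors $hc_j$ form an
orthogonal system of $\M$. Since $f\circ\exp_0=\exp_0\circ\,h$, (G1)
gives $f(z)=\sum_j\tanh(t_j)hc_j=hz$. Formula (\ref{diag}) then gives
$\Psi_M(hz)=\sum_j\sinh(t_j)hc_j=h\Psi_T(z)$.
\end{proof}

\noindent For (H), let $f$ be the inclusion of $T$. Its differential is
complex linear, and it intertwines the curvature tensors because $T$ is
totally geodesic. By (G2) it preserves the triple product. The lemma
shows that $f$ is the restriction of the linear inclusion $\T\subset\M$
and that $\Psi_M|_T=\Psi_T$. Property (D) for $T$ gives $\Psi_M(T)=\T$.

For (I), let $f=\tau\in K$, holomorphic or not. Then $h=d\tau_0$
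preserves $R_0$, and $h^{-1}J_0h=\pm J_0$ on each irreducible factor.
The formula in (G2) splits over the factors and contains $J_0$ twice, so
$h$ preserves the triple product. By the lemma, $\tau$ is the
restriction of a real linear map of $\M$, and it commutes with $\Psi_M$.
\qed

\section{Proof of (S) by reduction to the polydisc}\label{general}

For a frame $c=(c_1,\dots,c_r)$, define the complex linear map
\[
\iota_c:\C^r\to\M,\qquad \iota_c(z_1,\dots,z_r)=\sum_jz_jc_j.
\]
By (J3), $\iota_c^{-1}(M)=\Delta^r$. The sets $\iota_c(\Delta^r)$ are
the maximal polydiscs through the origin. Note that by (J1) and (J3) the
group $\Aut(\M)$ preserves $M$, since it takes frames to frames.

\begin{lemma}\label{key}
Let $\alpha$ be an $\Aut(\M)$-invariant one-form on $M$. If
$\iota_c^*\alpha=0$ for every frame $c$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Let $z\in M$. By (J1) there is a frame $c$ with
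$z\in P:=\bigoplus_j\C c_j$, and by (J2)
\[
T_zM=\M=P\oplus\bigoplus_{0\leq k<l\leq r}\M_{kl}.
\]
By hypothesis $\alpha_z$ vanishes on $P$. Let $v\in\M_{kl}$ with $k<l$.
By (\ref{jordan}) and antilinearity in the middle variable,
$iD(c_l,c_l)$ is a derivation of the triple product. Hence the Peirce
reflection
\[
s=\exp\big(\pi iD(c_l,c_l)\big)
\]
belongs to $\Aut(\M)$. Now $D(c_l,c_l)$ has eigenvalues $0$ or $2$ on
$P$, and eigenvalue $1$ on $\M_{kl}$. So $sz=z$ and $sv=-v$, and
\[
\alpha_z(v)=\alpha_{sz}(sv)=-\alpha_z(v).
\]
Thus $\alpha_z(v)=0$.
\end{proof}

\noindent For a space of matrices with its diagonal frame, $s$ just
changes the signs of the $l$-th row and of the $l$-th column.

\subsection{Proof of (S)}
Let $\alpha$ be either of the one-forms
\[
\Psi_M^*(\theta_0)-\theta_B,\qquad \Psi_M^*(\theta_*)-\theta_0.
\]
We check the two hypotheses of Lemma \ref{key}.

An element of $\Aut(\M)$ takes frames to frames. By (J1), (J3) and
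(\ref{diag}), it preserves $m_1(z,z)$, $\N$ and $\N_*$ and commutes with
$\Psi_M$. Being holomorphic, it commutes with $d^c$. Hence it preserves
$\alpha$.

Let $c$ be a frame. By (J3), the holomorphic map $\iota_c$ pulls
$m_1(z,z)$, $\N$ and $\N_*$ back to the corresponding functions of the
polydisc, and so it does the same for $\theta_0$, $\theta_B$ and
$\theta_*$. By (\ref{diag}),
$\Psi_M\circ\iota_c=\iota_c\circ(\psi\times\dots\times\psi)$. Hence
$\iota_c^*\alpha=0$ by Section \ref{disc}.

The lemma gives $\alpha=0$. This proves (\ref{prim}), hence (S), and
completes the proof of Theorem \ref{main}. \qed

\vskip 0.3cm

\noindent The passage to primitives is essential. A two-form evaluated on
two vectors of the same $\M_{kl}$ picks up the sign twice, so the
reflections say nothing about that value. For closed two-forms one can
nevertheless deduce the following invariant counterpart of the
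characterization of the Bergman form given in \cite{dl}.

\begin{teor}
Let $\omega$ be a closed $\Aut(\M)$-invariant two-form on $M$ such that
$\iota_c^*\omega=\iota_c^*\omega_B$ for every frame $c$. Then
$\omega=\omega_B$.
\end{teor}

\begin{proof}
Put $\sigma=\omega-\omega_B$. Since $M$ is star-shaped,
$\alpha_z(v)=\int_0^1t\,\sigma_{tz}(z,v)\,dt$ is a primitive of
$\sigma$. This construction commutes with pull-back by linear maps, so
$\alpha$ satisfies the hypotheses of Lemma \ref{key}. Hence
$\sigma=d\alpha=0$.
\end{proof}

\end{document}
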